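# A Short Proof of Linear Convergence for Quasi Branch and Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Quasi branch and bound (qBnB) was introduced by Dym and Kovalsky for globally optimal rigid registration. Their main theorem counts the function evaluations needed to reach accuracy $\epsilon$ in $D$ variables. Up to constants, Lipschitz branch and bound needs between $\epsilon^{-D/2}$ and $\epsilon^{-D}$ evaluations. The qBnB algorithm needs at most $\epsilon^{-D/2}$, and at most $\log(1/\epsilon)$ on non-degenerate problems. We give a shorter, self-contained proof of the whole theorem. The original proof counts cubes generation by generation. Ours looks only at the partition that the search leaves behind. The cost is comparable to a single integral of the local cube size, and each of the four bounds follows from a pointwise estimate of that size.

## 1 Introduction

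Two scans of one object rarely arrive in the same pose, and rigid registration is the task of aligning them. It is usually posed as the minimization of an energy $E(x,y)$, where $x\in\mathbb R^D$ encodes a rigid motion and $y$ is one of finitely many correspondences. The best $y$ for a given $x$ is easy to find, so one can work with

$$F(x)=\min_y E(x,y).$$

This function has few variables, but in general it is neither convex nor differentiable.

Branch and bound (BnB) minimizes $F$ by subdividing a cube. It discards a sub-cube when the value at its center exceeds the best known value by more than a *margin*. The classical margin is linear in the radius of the sub-cube. Dym and Kovalsky [6] observed that only sub-cubes containing a minimizer need protection, and that a quadratic margin suffices for these. They called the resulting method *quasi BnB* and proved that it converges linearly on non-degenerate problems, while Lipschitz BnB does not.

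In this paper we prove their theorem from one formula. When the search stops, the undivided cubes tile the domain. If $r(x)$ is the radius of the tile containing $x$, then the number of evaluations is comparable to

$$\int r(x)^{-D}\,dx .$$

A tile cannot be very small, because its parent was divided. It cannot be very large, because it was not divided itself. These two facts give all four bounds.

## 2 Related Work

We discuss only complexity analyses. For registration algorithms, see the references in [6].

The theorem and its original proof are in [6]. Dym [5] later developed qBnB for general smooth objectives. From [6] we keep the Taylor estimates near a minimizer, and the observations that a cube containing a minimizer survives and that the margin controls the optimality gap. We prove these facts again below.

The advantage of second-order bounds near a non-degenerate minimizer is known from work on the cluster problem [4, 10]. Munos [9] bounds the cost of a best-first search by counting near-optimal cells at each depth. Like [6], these analyses count cells of a fixed size.

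Counting the cells of a subdivision by integrating a local size is the *continuous amortization* of Burr, Krahmer and Yap [3]; see [2] for higher dimensions. We borrow this idea and use it for the lower bound as well as the upper bounds.

Integral formulas for the cost of Lipschitz optimization are due to Hansen, Jaumard and Lu [8] in one variable, and to Bachoc, Cesari and Gerchinovitz [1] in general. The latter pass through packing numbers of level sets. Zhao [11] removes a logarithmic loss from their lower bound. Theorem 8 of [11] also shows that slack in the Lipschitz constant is needed only near the optimizers, and our lower bound exploits the same phenomenon. These lower bounds apply to all certified Lipschitz algorithms and take more work than we need. The view of the final cells as a covering certificate goes back to Evtushenko [7].

No result from these papers is assumed in our proofs.

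## 3 Method

### 3.1 Problem statement

Let $\mathcal Y$ be a finite set, and let $E:\mathbb R^D\times\mathcal Y\to\mathbb R$ be twice continuously differentiable in its first argument. Assume that $E$ attains its global minimum $F^*$ at a pair $(x_*,y_*)$, with $x_*$ in a given closed cube $\mathcal C^0$. This is the setting of the *$D$-quasi-optimizable* problems of [6]. Their further requirement that $F$ be computable in polynomial time plays no role when counting evaluations.

**Definition 1.** The problem is *non-degenerate* if $E$ has finitely many global minimizers $(z,y)$ with $z\in\mathcal C^0$, and at each of them the Hessian of $E(\cdot,y)$ is positive definite.

Let $X$ be the set of minimizers of $F$ in $\mathcal C^0$, and let $\rho(x)$ be the Euclidean distance from $x$ to $X$. The *radius* of a cube is half its diameter. Its *children* are the $2^D$ cubes obtained by halving every edge.

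### 3.2 Optimizing quasi-optimizable functions

**Behavior near minimizers.** As a minimum of finitely many Lipschitz functions, $F$ is Lipschitz on $\mathcal C^0$. We need two more facts about it.

**Lemma 1.** *There is $C>0$ such that*

$$F(x)-F^*\le C\|x-x_*\|^2\qquad(x\in\mathcal C^0).\tag{1}$$

*If the problem is non-degenerate, there is also $m>0$ such that*

$$F(x)-F^*\ge m\,\rho(x)^2\qquad(x\in\mathcal C^0).\tag{2}$$

*Proof.* We have $F\le E(\cdot,y_*)$, and the gradient of $E(\cdot,y_*)$ vanishes at $x_*$. Taylor's theorem gives (1).

For (2), fix $(z,y)\in\mathcal C^0\times\mathcal Y$. Then $E(x,y)-F^*\ge m\rho(x)^2$ for some $m>0$ and all $x$ near $z$. If $E(z,y)>F^*$, this holds by continuity. If $E(z,y)=F^*$, it holds by Taylor's theorem, because the gradient vanishes, the Hessian is positive definite, and $\rho(x)\le\|x-z\|$. Finitely many such neighborhoods cover the compact set $\mathcal C^0\times\mathcal Y$. Take the least of their constants and minimize over $y$. ∎

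**BnB and quasi-BnB.** A *margin* is a function $\Delta:(0,\infty)\to[0,\infty)$ such that

$$F(x)-F^*\le\Delta(\delta)\qquad\text{whenever }x\in\mathcal C^0\text{ and }\|x-x_*\|\le\delta.\tag{3}$$

Since $F$ is continuous, requiring this only for $\|x-x_*\|<\delta$, as in [6], makes no difference. The two algorithms differ only in their margins. Below, $O(\cdot)$ refers to $\delta\to0$.

- **BnB** uses $\Delta(\delta)=L\delta$, where $L>0$ is any Lipschitz constant of $F$ on $\mathcal C^0$. More generally, we allow $L\delta\le\Delta(\delta)=O(\delta)$.
- **qBnB** uses any margin with $\Delta(\delta)=O(\delta^2)$. Such margins exist by (1).

Both run the following breadth-first search, which is Algorithm 1 of [6].

> **Algorithm 1.** Start with a list containing only $\mathcal C^0$, and repeat the following round.
>
> 1. For each listed cube $Q$, with center $c$ and radius $r$, evaluate $F(c)$ and put $\mathrm{lb}_Q=F(c)-\Delta(r)$. Let $\mathrm{lb}$ be the least $\mathrm{lb}_Q$ in the list, and let $\mathrm{ub}$ be the least value of $F$ seen so far.
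> 2. If $\mathrm{ub}-\mathrm{lb}\le\epsilon$, stop and return a point with value $\mathrm{ub}$.
> 3. Discard the cubes with $\mathrm{lb}_Q>\mathrm{ub}$, and replace each of the others by its children.

### 3.3 Complexity

Let $n_{\rm BnB}$ and $n_{\rm qBnB}$ be the numbers of evaluations of $F$ made by the two algorithms. The following is the main theorem of [6]. Its proof is in Appendix A.

**Theorem 2.** *Both algorithms stop and return a point with value at most $F^*+\epsilon$. There are positive constants $C_1,\dots,C_4$, independent of $\epsilon\in(0,1/2]$, such that*

$$C_1\epsilon^{-D/2}\le n_{\rm BnB}\le C_2\epsilon^{-D},\qquad n_{\rm qBnB}\le C_3\epsilon^{-D/2}.$$

*If the problem is non-degenerate, then also*

$$n_{\rm qBnB}\le C_4\log_2(1/\epsilon).$$

The table summarizes the proof. The symbols $\lesssim$ and $\gtrsim$ hide positive constants that may depend on $E$, $\mathcal C^0$ and $\Delta$, but not on $\epsilon$ or $x$.

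| Case | Radius $r(x)$ of the tile at $x$ | $\int r(x)^{-D}dx$ |
|---|---|---|
| Margin $O(\delta^\alpha)$, $\alpha=1,2$ | $\gtrsim\epsilon^{1/\alpha}$ | $\lesssim\epsilon^{-D/\alpha}$ |
| BnB | $\lesssim\epsilon+\Vert x-x_*\Vert^2$ | $\gtrsim\epsilon^{-D/2}$ |
| qBnB, non-degenerate | $\gtrsim\sqrt\epsilon+\rho(x)$ | $\lesssim\log(1/\epsilon)$ |

## 4 Results

**Comparison with the original proof.** The proof in [6] is also elementary, but it follows the search separately for each kind of bound.

- For the polynomial upper bounds, it computes the last generation and sums over generations.
- For the lower bound, it shows that lower bounds increase under refinement. It then chooses two $\epsilon$-dependent generations and counts descendants between them.
- For the logarithmic bound, it finds a generation after which only cubes near minimizers remain. It then counts survivors around each minimizer in every later generation.

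None of these steps occurs in our proof. The algorithm enters once, in Lemma 4, and no generation is ever indexed. Consequently, the same proof covers best-first search (Appendix B).

**Margins with higher-order terms.** The proof in [6] is written for margins that are exact multiples of $\delta$ or $\delta^2$. Theorem 2 includes these. It also allows arbitrary higher-order terms for qBnB and non-negative ones for BnB.

The description of BnB in [6] allows two-point bounds $F(x_1)-F(x_2)\le L\delta+O(\delta^2)$, for points within distance $\delta$, with a remainder of either sign. The next statement, proved in Appendix A, settles this case as well.

**Proposition 3.** *Let $\Delta(\delta)=L\delta+O(\delta^2)$ be any margin, with $L>0$. Then $n_{\rm BnB}\lesssim\epsilon^{-D}$. The bound $n_{\rm BnB}\gtrsim\epsilon^{-D/2}$ holds if and only if Algorithm 1 with $\epsilon=0$ never stops.*

The exception does occur. Take $F(x)=\min(x^2,1)$ on $[-2,2]$, with $\Delta(\delta)=2\delta-\delta^2$ for $\delta\le1$ and $\Delta(\delta)=1$ for $\delta\ge1$. This is a valid two-point bound, because $F(x)=\min(|x|,1)^2$ and $a^2-b^2\le s(2-s)$ when $0\le b\le a\le1$ and $s=a-b$. After evaluating $F$ at $0$ and $\pm1$, the algorithm has $\mathrm{ub}=\mathrm{lb}=0$ and stops. So the lower bound cannot be extended to all such margins.

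## 5 Future work and conclusions

The complexity theorem for quasi BnB follows from two Taylor estimates, two inequalities about the final search tree, and one integral. It would be interesting to apply the same integral to the nested rotation and translation search used in the experiments of [6], which we have not analyzed.

## References

[1] F. Bachoc, T. Cesari and S. Gerchinovitz. Instance-dependent bounds for zeroth-order Lipschitz optimization with error certificates. *NeurIPS*, 2021. arXiv:2102.01977.

[2] M. Burr, S. Gao and E. Tsigaridas. The complexity of subdivision for diameter-distance tests. arXiv:1801.05864, 2018.

[3] M. Burr, F. Krahmer and C. Yap. Continuous amortization: a non-probabilistic adaptive analysis technique. *ECCC*, TR09-136, 2009.

[4] K. Du and R. B. Kearfott. The cluster problem in multivariate global optimization. *J. Global Optim.*, 5(3):253–265, 1994.

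[5] N. Dym. Quasi branch and bound for smooth global optimization. arXiv:2005.13728, 2020.

[6] N. Dym and S. Z. Kovalsky. Linearly converging quasi branch and bound algorithms for global rigid registration. *ICCV*, 2019. arXiv:1904.02204.

[7] Yu. G. Evtushenko. Numerical methods for finding global extrema (case of a non-uniform mesh). *USSR Comput. Math. Math. Phys.*, 11(6):38–54, 1971.

[8] P. Hansen, B. Jaumard and S.-H. Lu. On the number of iterations of Piyavskii's global optimization algorithm. *Math. Oper. Res.*, 16(2):334–350, 1991.

[9] R. Munos. Optimistic optimization of a deterministic function without the knowledge of its smoothness. *NIPS*, 2011.

[10] A. Wechsung, S. D. Schaber and P. I. Barton. The cluster problem revisited. *J. Global Optim.*, 58(3):429–438, 2014.

[11] R. Zhao. The instance-dependent price of certified Lipschitz optimization. arXiv:2612.00986, 2026.

## A Proofs

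Subtract a constant from $E$ and rescale $x$, along with the argument of $\Delta$, so that $F^*=0$ and $\mathcal C^0$ has diameter $1$. This does not change the number of evaluations.

Put $\alpha=1$ for BnB and $\alpha=2$ for qBnB. Since $\Delta(\delta)=O(\delta^\alpha)$, there is $M>0$ with $\Delta(r)\le Mr^\alpha$ for all the possible radii $r=\frac12,\frac14,\dots$

Call an evaluated cube *split* if its children are evaluated, and a *leaf* otherwise.

**Lemma 4.** *Algorithm 1 stops with $\mathrm{ub}\le\epsilon$. An evaluated cube with center $c$ and radius $r$ satisfies*

$$F(c)+\epsilon\le3\Delta(r)\qquad\text{if it is split},\tag{A.1}$$

$$F(c)+\epsilon\ge\Delta(r)\qquad\text{if it is a leaf}.\tag{A.2}$$

*Proof.* By (3), a listed cube $Q$ containing $x_*$ has $\mathrm{lb}_Q\le0\le\mathrm{ub}$, so it is not discarded. Hence every list contains such a cube, and $\mathrm{lb}\le0$. All cubes in a round have the same radius $r$, and the one attaining $\mathrm{lb}$ shows that $\mathrm{ub}\le\mathrm{lb}+\Delta(r)$. Therefore

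$$0\le\mathrm{ub}\le\mathrm{ub}-\mathrm{lb}\le\Delta(r).$$

Since $\Delta(r)\to0$, the algorithm stops, and then $\mathrm{ub}\le\epsilon$.

If a cube is split, its round was not the last, so $\epsilon<\Delta(r)$. It was not discarded, so $F(c)\le\mathrm{ub}+\Delta(r)\le2\Delta(r)$. Adding these gives (A.1).

A leaf $Q$ was either discarded or evaluated in the last round. In both cases $\mathrm{lb}_Q\ge\mathrm{ub}-\epsilon\ge-\epsilon$, which is (A.2). ∎

**Theorem 2 (restated).** *Both algorithms return an $\epsilon$-optimal point. For $0<\epsilon\le1/2$ we have $\epsilon^{-D/2}\lesssim n_{\rm BnB}\lesssim\epsilon^{-D}$ and $n_{\rm qBnB}\lesssim\epsilon^{-D/2}$. On non-degenerate problems, $n_{\rm qBnB}\lesssim\log_2(1/\epsilon)$.*

*Proof.* The first claim is in Lemma 4. The $n$ evaluated cubes form a tree in which every split cube has at least two children, so between $n/2$ and $n$ of them are leaves. The leaves tile $\mathcal C^0$. Let $r=r(x)$ be the radius of the leaf containing $x$, which is well defined off a null set. Every leaf contributes the same amount, $(2/\sqrt D)^D$, to the integral of $r^{-D}$. Hence

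$$n\ \lesssim\ \int_{\mathcal C^0}r(x)^{-D}\,dx\ \lesssim\ n.\tag{A.3}$$

**Part 1: the polynomial upper bounds.** All the upper bounds are trivial if $n=1$. Otherwise the leaf at $x$ has a split parent, with radius $2r$ and some center $p$. By (A.1),

$$F(p)+\epsilon\le3M(2r)^\alpha.\tag{A.4}$$

Thus $r\gtrsim\epsilon^{1/\alpha}$, and (A.3) gives $n\lesssim\epsilon^{-D/\alpha}$.

**Part 2: the lower bound for BnB.** Enlarge $C$ in (1) so that $C\ge L$, and put $t=L/(2C)$. Let $c$ be the center of the leaf at $x$, and let $z=x+t(c-x)$. By (A.2) and the Lipschitz property,

$$Lr\le\epsilon+F(c)\le\epsilon+F(z)+L(1-t)r.$$

Using (1) and $\|z-x\|\le tr$, we obtain

$$Ltr\le\epsilon+F(z)\le\epsilon+2C\|x-x_*\|^2+2Ct^2r^2.$$

The last term equals $Ltr^2$, which is at most $Ltr/2$. Hence $r\lesssim\epsilon+\|x-x_*\|^2$.

In particular, $r\lesssim\epsilon$ on the cube $x_*+\sqrt\epsilon\,(\mathcal C^0-x_*)$. This cube lies in $\mathcal C^0$ and has volume $\epsilon^{D/2}\operatorname{vol}(\mathcal C^0)$. So (A.3) gives $n\gtrsim\epsilon^{D/2}\epsilon^{-D}=\epsilon^{-D/2}$.

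**Part 3: the logarithmic bound.** Here $\alpha=2$, so (A.4) and (2) give $m\rho(p)^2+\epsilon\le12Mr^2$. Since $\rho(x)\le\rho(p)+2r$, it follows that $r\gtrsim\sqrt\epsilon+\rho(x)$. The set $X$ is finite, and $\mathcal C^0$ lies in the unit ball around each of its points. By (A.3) and polar coordinates,

$$n\lesssim\sum_{z\in X}\int_{\|x-z\|\le1}\frac{dx}{(\sqrt\epsilon+\|x-z\|)^D}\lesssim\int_0^1\frac{ds}{\sqrt\epsilon+s}=\ln\big(1+\epsilon^{-1/2}\big)\lesssim\log_2(1/\epsilon).\qquad∎$$

*Proof of Proposition 3.* Lemma 4, (A.3) and Part 1 use only (3) and $\Delta(\delta)=O(\delta)$, so the upper bound holds.

The value of $\epsilon$ affects only when the search stops. If the run with $\epsilon=0$ stops, then $n_{\rm BnB}$ is bounded and the lower bound fails.

Suppose that this run never stops. Then $\mathrm{ub}-\mathrm{lb}>0$ in every round, so any fixed round is reached for all small $\epsilon>0$. Fix a cube $K\ni x_*$ of this run so small that $\Delta(r)-2Cr^2\ge Lr/2$ for all $r$ up to its radius. For small $\epsilon$, the cube $K$ is evaluated and is therefore a union of leaves. If $x$ lies in one of these leaves, with center $c$ and radius $r$, then (A.2) and (1) give

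$$\Delta(r)\le\epsilon+F(c)\le\epsilon+2C\|x-x_*\|^2+2Cr^2.$$

Thus $r\lesssim\epsilon+\|x-x_*\|^2$ almost everywhere on $K$. Integrating over $x_*+\sqrt\epsilon\,(K-x_*)$ as in Part 2 gives the lower bound for small $\epsilon$. For the remaining values of $\epsilon$ it follows from $n\ge1$. ∎

## B Best-first search

Best-first search keeps the whole current tiling and lets $\mathrm{lb}$ be the least $\mathrm{lb}_Q$ in it. While $\mathrm{ub}-\mathrm{lb}>\epsilon$, it replaces a cube attaining $\mathrm{lb}$ by its children and evaluates them. We check that Lemma 4 still holds, so that Theorem 2 follows by the same proof.

Some tile contains $x_*$, so $\mathrm{lb}\le0$. A cube therefore has $F(c)\le\Delta(r)$ when it is split. Since $\mathrm{ub}\le F(c)$, it also has $\epsilon<\mathrm{ub}-\mathrm{lb}\le\Delta(r)$. This gives (A.1). Only finitely many cubes satisfy $\Delta(r)>\epsilon$, so the search stops. At that point $\mathrm{ub}\le\mathrm{lb}+\epsilon\le\epsilon$, and every leaf has $\mathrm{lb}_Q\ge\mathrm{ub}-\epsilon\ge-\epsilon$, which is (A.2).
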